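# Efficient decoding from pooled data with lines and primes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Each of $n$ items carries a label in $\{0,\dots,d\}$, and $k=n^\theta$ of these labels are non-zero. A query on a subset of the items returns the sum of its labels. Hahn-Klimroth and Müller proved that $O(k)$ non-adaptive queries suffice to recover a random labelling in polynomial time, by analysing a thresholding algorithm on a spatially coupled random design. We give a short proof of their theorem with an explicit design. The argument consists of a double count, unique prime factorisation and one application of the Chernoff bound. It also yields a smaller constant. For quantitative group testing it uses $(2+o(1))\frac{1-\theta}{\theta}k$ tests, which matches the information-theoretic lower bound and answers a question from their paper.

## 1 INTRODUCTION

Suppose that a few items in a large population carry a positive integer label, that all other items have label zero, and that we can measure the sum of the labels in any group of items. The *pooled data problem* asks how many measurements it takes to learn every label. When the labels are $0$ and $1$, it is known as *quantitative group testing*.

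The answer may depend on how much computation is allowed. For a long time, all known polynomial-time algorithms needed a logarithmic factor more measurements than exhaustive search. Hahn-Klimroth and Müller [8] removed this factor. This article proves their theorem again, by an elementary argument that also removes the remaining constant factor in quantitative group testing.

### 1.1 Model and terminology

Fix $d\in\mathbb N$ and $\theta\in(0,1)$. Let $V$ be a set of $n$ items and let $k=n^\theta$, rounded to an integer. We are given non-negative integers $k_w=\varepsilon_wk$, for $w=1,\dots,d$, whose sum is $k$. The *ground-truth* $\sigma\in\{0,\dots,d\}^V$ is uniformly distributed over the vectors in which each label $w\geq1$ occurs exactly $k_w$ times.

A *pool* is a subset $a\subseteq V$. In the *additive model*, its measurement is the *weight*
$$\hat\sigma(a)=\sum_{x\in a}\sigma_x .$$
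A *pooling scheme* is a list of pools, all chosen before any of them is measured. An event holds *with high probability* (w.h.p.) if its probability tends to $1$ as $n\to\infty$.

### 1.2 Information-theoretic and computational bounds

*Information-theoretic bounds.* For $d=1$ and unlimited computation, the threshold for recovery is
$$m_{\mathrm{QGT}}=2\,\frac{1-\theta}{\theta}\,k .$$
The lower bound goes back to Djackov [3]. The matching upper bound is due to Feige and Lellouche [4] and to Gebhard et al. [5]. For every fixed $d$, Grebinski and Kucherov [6] showed that $O(k)$ pools determine $\sigma$.

*Efficient algorithms.* The main theorem of Hahn-Klimroth and Müller [8, Theorem 1.1] provides, for each $\delta>0$, a polynomial-time construction of at most
$$m_{\mathrm{PD}}=(8+\delta)\,\frac{1+\sqrt\theta}{1-\sqrt\theta}\left(\sum_{w=1}^d w^2\varepsilon_w\right)\frac{1-\theta}{\theta}\,k$$
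pools from which $\sigma$ is recovered in polynomial time w.h.p. Their proof determines the conditional distribution of a score for each item, bounds its tails, controls the error in its centring, and runs an induction along a spatially coupled design.

Hahn-Klimroth, van der Hofstad, Müller and Riddlesden [7] refined this method to $(1+\delta)\frac{1+\sqrt\theta}{1-\sqrt\theta}\,m_{\mathrm{QGT}}$ pools for $d=1$. Their extension to larger $d$ uses queries that return the whole histogram of a pool. Both papers ask whether $m_{\mathrm{QGT}}$ can be attained efficiently. Soleymani and Javidi [17] gave a concatenated construction for $d=1$ that decodes faster, but it uses $O(k\ln\ln k)$ tests.

### 1.3 Our contribution

We prove the following stronger form of the theorem of [8].

**THEOREM 1.1 (POOLED DATA PROBLEM).** *Fix $d\in\mathbb N$, $\theta\in(0,1)$ and $\delta>0$. Let $k=n^\theta$, let $\varepsilon_1(n),\dots,\varepsilon_d(n)\in[0,1]$ sum to one, and let $\sigma$ be distributed as in Section 1.1. For all large $n$, a pooling scheme with at most*
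$$(2+\delta)\left(\sum_{w=1}^d w\,\varepsilon_w\right)\frac{1-\theta}{\theta}\,k$$
*pools can be constructed in deterministic polynomial time. A deterministic polynomial-time algorithm recovers $\sigma$ from the weights of these pools w.h.p.*

This bound is smaller than $m_{\mathrm{PD}}$ for every choice of the parameters, because $w\le w^2$ and $\frac{1+\sqrt\theta}{1-\sqrt\theta}>1$. For $d=1$ it is asymptotically optimal.

**COROLLARY 1.2 (QUANTITATIVE GROUP TESTING).** *For all $\theta\in(0,1)$ and $\delta>0$, a uniformly random set of $k=n^\theta$ defective items can be recovered w.h.p. from at most $(1+\delta)\,m_{\mathrm{QGT}}$ non-adaptive tests, with construction and decoding in polynomial time.*

The only outside results used in the proof are the textbook facts stated in Appendix A.1.

### 1.4 Related problems and techniques

The closest work in overall plan is that of Soleymani and Javidi [17], where the failure probability of a concatenated scheme reduces to a balls-into-bins estimate. Karimi et al. [12] had earlier used algebraic codes to decode groups that contain few defectives.

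Combining subset sums to produce sums with large coefficients is the classical approach to coin weighing, due to Lindström [14] and Cantor and Mills [2] and developed further by Bshouty [1]. Pooling designs built from graphs of polynomials over a finite field go back to Kautz and Singleton [13]. Our coefficients are discrete logarithms of primes, an idea taken from the multiplicative knapsack of Merkle and Hellman [15]. We compute them digit by digit, as Pohlig and Hellman do [16].

What we add is the identity in Lemma 3.2, which we have not seen elsewhere. It yields sums with large coefficients on many groups at once, and no group has to be decoded before another.

## 2 MODEL

### 2.1 Getting started

Throughout, $n$ is large, and $f\sim g$ means $f/g\to1$. Let $W=\sum_{w=1}^d wk_w$ be the total weight, so that $k\le W\le dk$. Let $q$ be the least prime with $q\ge\sqrt k/\ln^2n$, and put
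$$b=\left\lceil\frac{q}{\ln n}\right\rceil,\qquad N=\left\lceil\frac{n}{q^2}\right\rceil,\qquad t=\left\lceil\frac{WN}{n}+d^2\ln^3n\right\rceil .$$
We will split the items into $q^2$ groups of size at most $N$, and $t$ will bound the weight of a group w.h.p. By Bertrand's postulate, $q\le2\sqrt k/\ln^2n$. Hence $2\le b\le q$ and
$$t\sim\frac{W}{q^2}=\Theta(\ln^4n),\qquad \ln N\sim(1-\theta)\ln n,\qquad \ln b\sim\frac\theta2\ln n. \tag{2.1}$$

Let $p_1<\dots<p_N$ be the first $N$ primes greater than $3$. Let $M$ be the least power of $3$ that exceeds $p_N^{\,t}$, and let $r$ be the least integer with $b^r\ge M$.

### 2.2 The pooling scheme

Call the $bq$ elements of $\{0,\dots,b-1\}\times\mathbb F_q$ *points*, and call the sets
$$\{(i,\alpha i+\beta):0\le i<b\}\qquad(\alpha,\beta\in\mathbb F_q)$$
*lines*. Two different affine functions on $\mathbb F_q$ agree at no more than one argument. So there are $q^2$ lines, each has $b$ points, and **two distinct lines share at most one point**.

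Fix a partition of $V$ into *compartments* $V[L]$ of size at most $N$, one for each line $L$. Within each compartment, give the items distinct primes $p(x)\in\{p_1,\dots,p_N\}$. Since $2$ is a primitive root modulo $M$, each item $x$ has a *coefficient* $c(x)\in\{0,\dots,M-1\}$ with
$$2^{c(x)}\equiv p(x)\pmod M. \tag{2.2}$$
Write $c(x)=\sum_{j=0}^{r-1}c_j(x)\,b^j$ in base $b$. For $x\in V[L]$, let $S_j(x)$ consist of the first $c_j(x)$ points of $L$.

For every $j=0,\dots,r-1$, the scheme has one pool for each point $P$ and one for each line $L$:
$$a_{j,P}=\{x\in V: P\in S_j(x)\},\qquad a_{j,L}=\{x\in V\setminus V[L]: S_j(x)\cap L\neq\emptyset\}.$$
In total there are $m=r\,(bq+q^2)$ pools.

## 3 ALGORITHM OUTLINE

*Motivation.* The integer $\prod_{x\in V[L]}p(x)^{\sigma_x}$ determines all labels in $V[L]$. By (2.2), we can compute it modulo $M$ from the single sum $\sum_{x\in V[L]}c(x)\sigma_x$. The obstacle is that a pool only offers the coefficients $0$ and $1$.

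The lines overcome this. If we add the measurements of the pools $a_{j,P}$ along $L$, an item $x\in V[L]$ is counted $c_j(x)$ times. Any other item is counted at most once, since its line meets $L$ at most once. The unwanted contribution is therefore the weight of a *set* of items, and one more pool measures it exactly.

*Key quantities.* Accordingly, for each line $L$ we form
$$Y_L=\sum_{j=0}^{r-1}b^j\left(\sum_{P\in L}\hat\sigma(a_{j,P})-\hat\sigma(a_{j,L})\right).$$

### 3.1 Algorithm

> **for** every line $L$ **do**
>
> 1. compute $Z_L=2^{Y_L}\bmod M\in\{1,\dots,M-1\}$;
> 2. for each $x\in V[L]$, let $\tilde\sigma_x$ be the exponent of the prime $p(x)$ in $Z_L$.
>
> **return** $\tilde\sigma$.

**Algorithm 1:** Decoding the labels from the measurements.

**PROPOSITION 3.1.** *Algorithm 1 returns $\tilde\sigma=\sigma$ w.h.p.*

*Outline of the proof of Proposition 3.1.* There are two steps. The first is the count described above.

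**LEMMA 3.2.** *For every $\sigma$ and every line $L$, we have $Y_L=\sum_{x\in V[L]}c(x)\,\sigma_x$.*

The second is the only step that involves probability.

**LEMMA 3.3.** *W.h.p., every compartment has weight at most $t$.*

Lemma 3.2 shows that $Z_L$ is congruent to $\prod_{x\in V[L]}p(x)^{\sigma_x}$ modulo $M$. Lemma 3.3 shows that this product is less than $M$, so the two are equal. The proofs are in Appendix B.

### 3.2 Proof of Theorem 1.1

Given Proposition 3.1, it remains to count the pools and to check the running time.

We have $p_N^{\,t}<M\le3p_N^{\,t}$, and Chebyshev's estimate gives $\ln p_N\sim\ln N$. So by (2.1),
$$r=\left\lceil\frac{\ln M}{\ln b}\right\rceil\sim\frac{t\ln N}{\ln b}\sim2\,\frac{1-\theta}{\theta}\cdot\frac{W}{q^2}.$$
Since $b=o(q)$, it follows that
$$m=r\,(bq+q^2)\sim2\,\frac{1-\theta}{\theta}\,W=2\left(\sum_{w=1}^dw\,\varepsilon_w\right)\frac{1-\theta}{\theta}\,k .$$

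The primes $q,p_1,\dots,p_N$ are $O(n\ln n)$ and can be found by trial division. The modulus $M$ has $O(\ln^5n)$ binary digits, and Lemma A.3 computes the coefficients. The pools can then be listed from their definition. In Algorithm 1, Lemma 3.2 gives $0\le Y_L\le WM$. We obtain $Z_L$ by repeated squaring modulo $M$, and each $\tilde\sigma_x$ by $O(\ln M)$ divisions by $p(x)$. All these steps are deterministic and take time polynomial in $n$. ∎

## 4 CONCLUSION

*On the pooling design.* For each $j$, the scheme spends $(1+o(1))q^2$ pools to obtain $q^2$ sums whose coefficients can be chosen freely below $b=k^{1/2-o(1)}$. Each pool thus does the work of $\log_2b\sim\frac12\log_2k$ binary digits of the coefficients. This accounts both for the logarithmic saving and for the constant $2$.

The distribution of $\sigma$ enters only through Lemma 3.3. If the items are permuted at random beforehand, the same guarantee therefore holds for each fixed $\sigma$ with the prescribed label counts.

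*Future directions.* For $d\ge2$ we do not claim that the factor $\sum_ww\,\varepsilon_w$ is necessary. The decoder also relies on exact measurements, and it would be useful to have an equally simple scheme that tolerates noise.

## A PRELIMINARIES

### A.1 General

**LEMMA A.1 (ELEMENTARY NUMBER THEORY).**

1. *(Bertrand's postulate [9, Theorem 418].) For every real $y\ge1$, there is a prime in $[y,2y]$.*
2. *(Chebyshev's estimate [9, Theorem 9].) The $i$-th prime is $\Theta(i\ln i)$.*
3. *([10, Chapter 4].) For every $i\ge1$, the number $2$ is a primitive root modulo $3^i$. That is, it generates the group of units modulo $3^i$, which has order $2\cdot3^{i-1}$.*

**LEMMA A.2 (CHERNOFF BOUND [11, Theorem 2.10]).** *If $X$ is hypergeometric and $u>0$, then*
$$\mathbb P\big(X\ge\mathbb E[X]+u\big)\le\exp\left(-\frac{u^2}{2(\mathbb E[X]+u/3)}\right).$$

### A.2 Computing the coefficients

**LEMMA A.3.** *Let $M=3^s$, and let $0<p<M$ be coprime to $3$. An integer $0\le c<M$ with $2^c\equiv p\pmod M$ can be found in time polynomial in $s$.*

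PROOF. By Lemma A.1(3), for each $i\ge1$ there is a unique $0\le e_i<2\cdot3^{i-1}$ with $2^{e_i}\equiv p\pmod{3^i}$. Reducing the congruence for $e_{i+1}$ modulo $3^i$ shows that $e_{i+1}\equiv e_i\pmod{2\cdot3^{i-1}}$. So there are two candidates for $e_1$, and three for $e_{i+1}$ once $e_i$ is known. Test each candidate by repeated squaring, and return $c=e_s$. □

## B PROOF OF PROPOSITION 3.1

### B.1 Proof of Lemma 3.2

Fix $j$ and $L$. Counting how often each item occurs gives
$$\sum_{P\in L}\hat\sigma(a_{j,P})=\sum_{x\in V}|S_j(x)\cap L|\,\sigma_x .$$
If $x\in V[L]$, then $S_j(x)\subseteq L$, so $|S_j(x)\cap L|=c_j(x)$. Otherwise $S_j(x)$ lies on a different line. In that case $|S_j(x)\cap L|$ is $1$ if $x\in a_{j,L}$ and $0$ if not. Therefore
$$\sum_{P\in L}\hat\sigma(a_{j,P})-\hat\sigma(a_{j,L})=\sum_{x\in V[L]}c_j(x)\,\sigma_x .$$
Multiply by $b^j$ and sum over $j$. □

### B.2 Proof of Lemma 3.3

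For $1\le w\le d$, let $X_{L,w}$ be the number of items with label $w$ in $V[L]$. This variable is hypergeometric, and its mean is at most $k_wN/n\le t=O(\ln^4n)$. By Lemma A.2,
$$\mathbb P\left(X_{L,w}\ge\frac{k_wN}{n}+\ln^3n\right)\le\exp\big(-\Omega(\ln^2n)\big).$$
There are $dq^2\le dn$ pairs $(L,w)$, so w.h.p. none of these events occurs. Then every compartment has weight
$$\sum_{w=1}^dw\,X_{L,w}\le\frac{WN}{n}+d^2\ln^3n\le t. \qquad\square$$

### B.3 Proof of Proposition 3.1

By Lemma 3.3, we may assume that every compartment has weight at most $t$. For each line $L$, Lemma 3.2 and (2.2) give
$$Z_L\equiv2^{Y_L}\equiv\prod_{x\in V[L]}p(x)^{\sigma_x}\pmod M .$$
The product is a positive integer of size at most $p_N^{\,t}<M$, so it equals $Z_L$. The primes $p(x)$ with $x\in V[L]$ are distinct. By unique factorisation, $\tilde\sigma_x=\sigma_x$ for all $x\in V[L]$. □
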